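# The Kondo Pole at All Temperatures in a Holographic Kondo Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the screened phase of the holographic Kondo model of Erdmenger, Hoyos, O'Bannon and Wu, the Kondo resonance appears as a purely imaginary pole $\omega^*$ in the Green's function of a scalar operator $\mathcal O$. This pole has so far been located numerically, or semi-analytically just below the critical temperature $T_c$ for impurity charge $|Q|=1/2$. We treat the entire screened phase analytically. For $0<|Q|\le 1/2$ and for $|Q|\ge1/\sqrt2$, we prove that such a pole exists at every $0<T<T_c$ and obeys $0<i\omega^*<2\pi T$. For $0<|Q|\le1/2$ we prove that $i\omega^*/(2\pi T)\to\frac12+|Q|$ as $T\to0$, so the bound is sharp. Near $T_c$ we obtain $\omega^*$ in closed form for every $Q\neq0$. We also derive an exact sum rule for the spectral function. It implies that $\langle\mathcal O\rangle$ grows monotonically on cooling, and we show that it saturates without any quartic term in the bulk potential.

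## 1 Introduction and Summary

The Kondo effect is the screening of a magnetic impurity by conduction electrons below a dynamically generated temperature $T_K$. For an $SU(N)$ spin at large $N$, screening sets in at a mean-field transition, where an operator $\mathcal O$, made of one electron and one pseudo-fermion, condenses. The Kondo resonance then shows up in the Green's function of $\mathcal O$ as a pole $\omega^*\propto-i\langle\mathcal O\rangle^2$ [1].

Ref. [2] proposed a holographic version of this physics, in which $\mathcal O$ is dual to a charged scalar on an $AdS_2$ defect and the impurity's representation is encoded in an electric flux $Q$. Erdmenger, Hoyos, O'Bannon, Papadimitriou, Probst and Wu computed the two-point functions of this model [3,4]. For $T$ just below $T_c$ they found a pole of the expected form, which we call the Kondo pole. Their evidence was numerical, supplemented by an expansion in $\langle\mathcal O\rangle$ at $Q=-1/2$.

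Away from $T_c$ the background is not known in closed form, and to our knowledge all results for the pole are numerical. Ref. [5] followed it down to $T\approx0.008\,T_c$ at $|Q|=1/2$, and fitted $i\omega^*/(2\pi T)$ to a growing logarithm of $\langle\mathcal O\rangle^2/T$. Ref. [3] reported that as $T\to0$ the condensate grows without bound and the spectral function appears to vanish. Both papers proposed a quartic scalar potential to control that limit.

In this paper we analyze the screened phase using only the equations of motion, in the same probe limit. There are three main results.

The first is the existence of the Kondo pole throughout the screened phase, together with a bound. For $0<|Q|\le\frac12$ or $|Q|\ge1/\sqrt2$, and for every $0<T<T_c$, the retarded Green's function $G_{\mathcal O^\dagger\mathcal O}$ has a purely imaginary pole with

$$0<i\omega^*<2\pi T.\tag{1.1}$$

By $\omega^*$ we always mean the imaginary pole closest to the origin.

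The second is the position of the pole at both ends of the phase:

$$\frac{i\omega^*}{2\pi T}=\frac{\pi^2}{\cosh^2(\pi Q)\,\big|\psi'(\frac12+iQ)\big|^2}\Big(1-\frac T{T_c}\Big)+O\big((1-T/T_c)^2\big),\qquad Q\ne0,\tag{1.2}$$

$$\lim_{T\to0}\frac{i\omega^*}{2\pi T}=\frac12+|Q|,\qquad 0<|Q|\le\frac12,\tag{1.3}$$

where $\psi$ is the digamma function. At $|Q|=\frac12$ the bound (1.1) is thus saturated as $T\to0$, and the logarithm of ref. [5] can only describe a crossover.

The third is a sum rule for the spectral function $\rho_{\mathcal O^\dagger\mathcal O}$. For every $Q\ne0$ and $0<T<T_c$,

$$\int_0^\infty d\omega\,\frac{\omega\,\rho_{\mathcal O^\dagger\mathcal O}(\omega)}{\omega^2+(2\pi T)^2}=\frac{\pi N}{4\kappa^2},\tag{1.4}$$

where $\kappa$ is the Kondo coupling. With its help we show that $|\langle\mathcal O\rangle|$ increases as $T$ decreases, and that

$$\kappa^2|\langle\mathcal O\rangle|^2/N^2<\pi Q^2e^{1/|Q|}\,T_K.\tag{1.5}$$

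For $|Q|\ge\frac12$ we show in addition that the bulk scalar stays bounded, and that the weight in eq. (1.4) stays at frequencies of order $T_K$ as $T\to0$. These statements correct the low-temperature picture of ref. [3].

Several of our tools have precedents. Yu recently proved that nodeless condensates of a probe Abelian Higgs model in $AdS_5$ minimize the free energy and are linearly stable [6]. The minimization and stability statements in sections 3.1 and 4.2 are the $AdS_2$ analogues. In Yu's exactly solvable background the amplitude mode's decay rate crosses $2\pi T$, so eq. (1.1) is not a general property of holographic condensates.

Eliminating the electric potential by maximization goes back to Benci and Fortunato [7]. Near $T_c$ we express dissipation through horizon data, as in ref. [8]. The sum rule is a bulk form of the conformal Ward identity behind the gradient formula for defect entropy [9,10]. The proof of eq. (1.1) uses the horizon matrix that governs pole skipping at $\omega=-2\pi iT$ [11], and a splitting of fluctuations borrowed from multi-field inflation [12].

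Section 2 reviews the model, and section 3 constructs and bounds the background. Section 4 derives eqs. (1.4) and (1.5), and section 5 derives eqs. (1.1)–(1.3), with the low-temperature estimates in appendix A. Section 6 describes what remains open.

## 2 Review: Holographic Kondo Model

We use the radial coordinate $x=1/z$, in which the defect metric is

$$ds^2=-f\,dt^2+\frac{dx^2}f,\qquad f=x^2-x_H^2,\qquad x_H=2\pi T.\tag{2.1}$$

We write $\xi=x-x_H$, $x_K=2\pi T_K$ and $L=\ln(T_c/T)$. A prime on a bulk field denotes $\partial_x$. We will also need the tortoise coordinate $s\in(-\infty,0)$ and the proper distance $r$,

$$s=\frac1{2x_H}\ln\frac{x-x_H}{x+x_H},\qquad r=\ln\frac{x+\sqrt f}2,\tag{2.2}$$

for which $\partial_s=f\partial_x$ and $\partial_r=\sqrt f\,\partial_x$. A dot denotes $\partial_r$.

The Chern–Simons field of the model decouples from the defect equations [2,3]. In terms of the scalar's modulus $\phi$, the gauge-invariant potential $B_m$, and $E=B_t'-\partial_tB_x$, the defect action is

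$$S=N\int dt\,dx\left[\frac{E^2}2+\frac{(\partial_t\phi)^2+B_t^2\phi^2}f-f(\phi'^2+B_x^2\phi^2)-M^2\phi^2\right],\qquad M^2=Q^2-\frac14.\tag{2.3}$$

Since $B_m\to-B_m$ reverses $Q$, we take $Q\ge0$. Static backgrounds have $B_x=0$ and $B_t=a(x)$, and obey

$$(f\phi')'=\Big(M^2-\frac{a^2}f\Big)\phi,\qquad E=a',\qquad E'=\frac{2a\phi^2}f.\tag{2.4}$$

At the horizon $a=0$ and $\phi$ is regular. As $x\to\infty$, the Kondo boundary conditions are

$$E\to Q,\qquad\phi\simeq\alpha\,x^{-1/2}\ln(x/x_K),\qquad\alpha=|\kappa\langle\mathcal O\rangle|/N.\tag{2.5}$$

We quote two results of ref. [3]. The first concerns the unscreened background $\phi=0$, $a=a_0\equiv Q\xi$. The in-going solution of $(f\Phi')'=[M^2-(a_0+\omega)^2/f]\Phi$ behaves at large $x$ as $x^{-1/2}[\ln(x/x_K)-D_{\rm un}(\omega)]$, with

$$D_{\rm un}(\omega)=\psi\big(\tfrac12+iQ-i\omega/x_H\big)-\psi\big(\tfrac12+iQ\big)-L.\tag{2.6}$$

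The ratio $T_c/T_K$ depends only on $Q$, and equals $8$ at $Q=0$. At $\omega=0$ the solution is the positive function

$$\varphi=\frac{\pi}{\cosh\pi Q}\,\frac{{}_2F_1\big(\frac12+iQ,\frac12-iQ;1;\frac{x-x_H}{x+x_H}\big)}{\sqrt{x+x_H}}\simeq x^{-1/2}\big[\ln(x/x_K)+L\big].\tag{2.7}$$

The second is the screened-phase formula $G_{\mathcal O^\dagger\mathcal O}=\frac N4\hat{\mathcal R}_{22}/(1-\frac\kappa2\hat{\mathcal R}_{22})$. With $D\equiv\frac12\hat{\mathcal R}_{22}-1/\kappa$, it says the following. If the in-going fluctuation with $\delta Q=0$ has $\delta\phi\propto x^{-1/2}[\ln(x/x_K)-D(\omega)]$ at large $x$, then

$$G_{\mathcal O^\dagger\mathcal O}=-\frac N{2\kappa}-\frac N{2\kappa^2D(\omega)},\qquad\bar\rho\equiv\frac{\kappa^2}N\rho_{\mathcal O^\dagger\mathcal O}=\operatorname{Im}\frac1{D(\omega)}.\tag{2.8}$$

## 3 Screened Phase: Background

By the screened background we mean a solution of eqs. (2.4) and (2.5) with $\phi>0$. Because $a(x_H)=0$, eq. (2.4) implies that $E$ has a fixed sign and that $|E|$ is non-decreasing. For $Q=0$ this forces $a=0$ and $\phi\propto\varphi$, which violates eq. (2.5) when $T<T_c$. There is thus no static screened background at $Q=0$, and from now on $Q>0$.

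### 3.1 Existence and Uniqueness

Eqs. (2.4) and (2.5) are the stationarity conditions of

$$\mathcal F[\phi,a]=\mathcal G_a[\phi]-\frac12\int_{x_H}^\infty(a'-Q)^2dx,\tag{3.1}$$

where

$$\mathcal G_a[\phi]=\lim_{X\to\infty}\left\{\int_{x_H}^X\Big[f\phi'^2+\Big(M^2-\frac{a^2}f\Big)\phi^2\Big]dx+X\phi(X)^2\Big(\frac12-\frac1{\ln(X/x_K)}\Big)\right\}.\tag{3.2}$$

Setting $\phi=y\varphi$ and integrating by parts gives the manifestly finite form

$$\mathcal G_a[\phi]=\int_{x_H}^\infty\Big[f\varphi^2y'^2+\frac{a_0^2-a^2}f\phi^2\Big]dx-L\,y(\infty)^2.\tag{3.3}$$

We take $y$ in the Hilbert space with squared norm $\int f\varphi^2y'^2dx+y(\infty)^2$, and $a$ with $a(x_H)=0$ and $a'-Q$ square integrable. The functional $\mathcal F$ is quadratic and strictly concave in $a$, so it has a unique maximizer, which depends smoothly on $y$. Let $\mathcal E[y]=\max_a\mathcal F$.

To bound $\mathcal E$ from below, choose $a=Q\max(\xi-\xi_0,0)$ with $\xi_0=x_Ke^{1/Q}$. Put $\tau=\ln(\xi/\xi_0)$ and $W=\xi^{1/2}\phi$. Since $f\ge\xi^2$, eq. (3.2) gives

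$$\mathcal G_a\ge\lim_{\tau\to\infty}\left\{\int_{-\infty}^0\big[(\partial_\tau W)^2+Q^2W^2\big]+\int_0^\tau(\partial_\tau W)^2-\frac{W(\tau)^2}{\tau+1/Q}\right\}\ge0.\tag{3.4}$$

For the last step, the first integral is at least $QW(0)^2$, and the Cauchy–Schwarz inequality does the rest. Therefore

$$\mathcal E[y]\ge-\tfrac12Q^2e^{1/Q}x_K.\tag{3.5}$$

Applying eq. (3.5) with $L$ replaced by $L+1$ shows that $\mathcal E\ge y(\infty)^2-\text{const}$. Choosing $a=a_0$ shows that $\mathcal E\ge\int f\varphi^2y'^2dx-Ly(\infty)^2$. Hence $\mathcal E$ is coercive. It is also weakly lower semicontinuous, being a supremum of functionals with that property. A minimizer therefore exists, and we may take $y\ge0$.

For a small constant $y$ we have $\mathcal E=-Ly^2+O(y^4)$, so the minimum is negative when $T<T_c$. This requires $\alpha=y(\infty)>0$. The minimizer solves eq. (2.4), and a non-negative, non-trivial regular solution of the linear equation for $\phi$ is strictly positive. This proves existence.

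Now let $(\phi_1,a_1)$ be any screened background. Then $\mathcal G_{a_1}[\phi]=\int f\phi_1^2[(\phi/\phi_1)']^2dx$, so for every $\phi$

$$\max_a\mathcal F[\phi,a]\ge\mathcal F[\phi,a_1]\ge\mathcal F[\phi_1,a_1]=\max_a\mathcal F[\phi_1,a].$$

Equality requires that $\phi\propto\phi_1$ and that $a_1$ be the maximizer for $\phi$. Eq. (2.4) then gives $\phi^2=\phi_1^2$, which proves uniqueness. Since $\mathcal G_{a_1}[\phi_1]=0$, we also obtain

$$-2\mathcal E_{\min}=\int_{x_H}^\infty(Q-E)^2dx\le Q^2e^{1/Q}x_K.\tag{3.6}$$

### 3.2 Pointwise Bounds

Define $\hat a=a/\sqrt f$, $\ell=\dot\phi/\phi$ and $k=\partial_s\ln\phi=\sqrt f\,\ell$. The background equations become

$$\dot E=2\hat a\phi^2,\qquad\dot\ell=M^2-\hat a^2-\ell^2-\frac x{\sqrt f}\,\ell,\qquad\partial_sk=M^2f-k^2-a^2.\tag{3.7}$$

Since $a$ is convex and vanishes at the horizon, both $a/\xi$ and $\hat a$ are increasing, and $0<\hat a<E<Q$ for $x>x_H$. At the horizon $\ell=0$. Moreover $\dot\ell>0$ whenever $\ell=-\frac12$, and $\dot\ell<0$ whenever $\ell=Q$. Hence

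$$-\tfrac12<\ell<Q.\tag{3.8}$$

If $M^2\le0$, eq. (2.4) shows that $\phi$ is decreasing. If $M^2>0$, then $(f\phi')'$ changes sign once, so $\phi$ rises to a single maximum and then decreases. For $M^2\ge0$ we thus have $E>\hat a\ge M$ at the maximum of $\phi$, and beyond the maximum

$$\partial_r\Big(2\phi\dot\phi+\phi^2+\frac{E^2}2\Big)=2\dot\phi^2-2\Big(\frac x{\sqrt f}-1\Big)\phi\dot\phi+2\big[M^2+\hat a(E-\hat a)\big]\phi^2\ge0.$$

The quantity being differentiated tends to $Q^2/2$ at the boundary. Therefore

$$\phi^2<\tfrac12(Q^2-M^2)=\tfrac18\qquad\text{for }Q\ge\tfrac12.\tag{3.9}$$

The only special property of the background needed for eq. (1.1) concerns the matrix

$$\mathsf R(x)=\begin{pmatrix}M^2&E\\E&2\phi^2-M^2\end{pmatrix},$$

and reads

$$\det\mathsf R=2M^2\phi^2-M^4-E^2<0\qquad\text{for all }x\ge x_H.\tag{3.10}$$

This is immediate for $Q\le\frac12$, where $M^2\le0$. For $Q\ge1/\sqrt2$, where $M^2\ge\frac14$, it follows from eq. (3.9).

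## 4 Screened Phase: Spectral Function

### 4.1 Fluctuation Equations

Let $\eta=\delta\phi/\phi$, $p=f\phi^2\eta'$, $\varepsilon=\delta E$ and $b=\delta B_t$, all proportional to $e^{-i\omega t}$. The equation $\partial_tE=2f\phi^2B_x$ eliminates $\delta B_x$, leaving

$$\eta'=\frac p{f\phi^2},\qquad p'=-\frac{\omega^2\phi^2}f\eta-E'b,\qquad\varepsilon'=\frac{2\phi^2}fb+2E'\eta,\qquad b'=\Big(1-\frac{\omega^2}{2f\phi^2}\Big)\varepsilon.\tag{4.1}$$

These are the gauge-invariant fluctuation equations of ref. [3] in first-order form. In the variables

$$\mathbf v=(u,w)=\Big(\phi\eta,\frac\varepsilon{2\phi}\Big),\qquad\boldsymbol\pi=(\pi_1,\pi_2)=\Big(\frac p\phi,\phi b\Big),$$

they read

$$\boldsymbol\pi=\partial_s\mathbf v+\mathsf A\mathbf v,\qquad\partial_s\boldsymbol\pi=\mathsf A^T\boldsymbol\pi+(0,\,2f\phi^2w)-\omega^2\mathbf v,\qquad\mathsf A=\begin{pmatrix}-k&0\\-2a&k\end{pmatrix}.\tag{4.2}$$

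It follows that the Wronskian $\mathbf v_1\cdot\boldsymbol\pi_2-\mathbf v_2\cdot\boldsymbol\pi_1$ of two solutions is constant, and that

$$\partial_s(\bar{\mathbf v}\cdot\boldsymbol\pi)=|\boldsymbol\pi|^2+2f\phi^2|w|^2-\omega^2|\mathbf v|^2.\tag{4.3}$$

At the horizon, $\mathsf A$ and $f\phi^2$ vanish linearly in $\xi$. The Frobenius method gives a two-dimensional space of in-going solutions,

$$\mathbf v=e^{-i\omega s}\big(\mathbf v_H+O(\xi)\big),\qquad\boldsymbol\pi=e^{-i\omega s}\big(-i\omega\mathbf v_H+O(\xi)\big),\tag{4.4}$$

analytic in $\omega$ for $\operatorname{Im}\omega>-2\pi T$. In that region the Wronskian of two in-going solutions is $O(\xi e^{-2i\omega s})\to0$, and so vanishes identically.

Near the boundary, write eq. (4.1) as a system in $\ln x$ for $(\eta,p,x^{1/2}\varepsilon,x^{-1/2}b)$. Its coefficient matrix is a constant diagonalizable matrix, with eigenvalues $0,0,\pm\frac12$, plus an integrable remainder. By Levinson's theorem [13], such a system has a basis of solutions asymptotic to those of the constant system.

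The growing solution has $\delta Q=\varepsilon(\infty)\ne0$. The others span the three-dimensional space $\mathcal S$ of solutions with $\delta Q=0$. This space is constructed by a uniformly convergent iteration, and so depends analytically on $\omega^2$. On $\mathcal S$, integrating eq. (4.1) gives

$$\eta\to\eta_\infty,\qquad p\to p_\infty,\qquad\varepsilon/\phi^2\to-4Q\eta_\infty,\qquad b=O(\ln^3x).\tag{4.5}$$

For two solutions with these asymptotics, $\mathbf v_1\cdot\boldsymbol\pi_2\to\eta_{1\infty}p_{2\infty}$. Comparison with the definition of $D$ gives, for the in-going solution in $\mathcal S$,

$$D(\omega)=\frac{p_\infty}{\alpha^2\eta_\infty}.\tag{4.6}$$

We call a solution *normalizable* if it lies in $\mathcal S$ and has $p_\infty=0$. A quasi-normal mode (QNM) is a non-zero solution that is both normalizable and in-going.

### 4.2 Stability and Spectral Representation

Consider an in-going solution in $\mathcal S$. For $\operatorname{Im}\omega>0$ or $\omega=0$, eq. (4.3) integrates to

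$$\bar\eta_\infty p_\infty=\int ds\,\big[|\boldsymbol\pi|^2+2f\phi^2|w|^2-\omega^2|\mathbf v|^2\big].\tag{4.7}$$

For real $\omega$, the imaginary part of eq. (4.3) gives

$$\operatorname{Im}(\bar\eta_\infty p_\infty)=-\omega|\mathbf v_H|^2.\tag{4.8}$$

In each case $p_\infty=0$ forces the solution to vanish. At $\omega=0$ this uses the fact that $\boldsymbol\pi=0$ and $w=0$ imply $au=0$. There are therefore no QNMs with $\operatorname{Im}\omega\ge0$, and $1/D$ is analytic there. In the absence of a static zero mode, the implicit function theorem also shows that the background depends smoothly on $L$.

For $\omega=i\nu$ with $\nu>0$, eq. (4.7) is the minimum of a positive quadratic form over real $\mathbf v$ with fixed $\eta_\infty$:

$$\alpha^2\eta_\infty^2D(i\nu)=\min_{\mathbf v}\int ds\,\big[|\partial_s\mathbf v+\mathsf A\mathbf v|^2+2f\phi^2w^2+\nu^2|\mathbf v|^2\big].\tag{4.9}$$

We bound it from below by keeping only $\pi_1^2+\nu^2u^2$. Let $k_0$ be the logarithmic $s$-derivative of the in-going solution of $\partial_s^2u=(\nu^2-f/4)u$. This is the unscreened equation at $Q=0$, and the solution is positive, as eq. (5.13) below shows with $\Delta=\frac12$ and $\gamma=-\nu/x_H$. Eq. (3.7) and $M^2f-a^2\ge-f/4$ give

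$$(\partial_su-ku)^2+\nu^2u^2\ge(\partial_su-k_0u)^2+\partial_s\big[(k_0-k)u^2\big].$$

Integrating, and using $\psi(\frac12+t)>\ln t$ and $\psi(\frac12)<-\ln4$, we find

$$D(i\nu)\ge D_{\rm un}(i\nu)\big|_{Q=0}>\ln\frac\nu{2x_K}.\tag{4.10}$$

Regard $1/D$ as a function of $\omega^2$. It is analytic off the positive real axis and positive on the negative real axis. By eq. (4.7) it maps the upper half plane to itself, and by eq. (4.10) it vanishes at $-\infty$. Such a function is the Stieltjes transform of a positive measure [14]. As $1/D$ is regular for real $\omega$,

$$\frac1{D(i\nu)}=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\,\bar\rho(\omega)}{\omega^2+\nu^2}.\tag{4.11}$$

### 4.3 The Sum Rule

The metric (2.1) has the Killing vector

$$e^{x_Ht}\Big(\sqrt f\,\partial_x-\frac x{x_H\sqrt f}\,\partial_t\Big).$$

The screened background is not invariant under it. The Lie derivative of the background is therefore a non-trivial exact solution of eq. (4.1) at $\omega=2\pi iT$, with $\eta=\ell$, $\varepsilon=\dot E$ and $b=\sqrt fE-x\hat a$. We denote this solution by $(\mathbf V,\boldsymbol\Pi)$, so that

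$$\mathbf V=\phi\,(\ell,\hat a)=\frac\phi{\sqrt f}\,(k,a).\tag{4.12}$$

It vanishes as $e^{x_Hs}$ at the horizon, so it is in-going, and it has $\delta Q=0$. At the boundary $\ell\simeq-\frac12+1/\ln(x/x_K)$, so $\eta_\infty=-\frac12$ and $p_\infty=-\alpha^2$. Hence

$$D(2\pi iT)=2\tag{4.13}$$

for every $Q>0$ and $0<T<T_c$. Eq. (4.11) at $\nu=2\pi T$ is then the sum rule (1.4).

### 4.4 The Condensate and the Spectral Weight at Low Temperature

Differentiating the background with respect to $\ln T_K$ at fixed $T$ gives the in-going solution at $\omega=0$. Since $\alpha^2/T_K$ depends only on $T/T_K$, eq. (2.5) gives

$$\frac1{D(0)}=\frac{\partial\ln\alpha}{\partial\ln T_K}\bigg|_T=\frac12-\frac{\partial\ln\alpha}{\partial\ln T}\bigg|_{T_K}.\tag{4.14}$$

Eqs. (4.11) and (4.13) imply $1/D(0)>\frac12$. Thus $\alpha^2/x_K$ is strictly increasing in $L$.

At fixed $T$, eq. (3.3) gives $\partial_L\mathcal E_{\min}=-\alpha^2$, so by eq. (3.6)

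$$\int_0^L\alpha^2\,dL'\le\tfrac12Q^2e^{1/Q}x_K.$$

Since $x_K\propto e^L$, the limit of the increasing function $\alpha^2/x_K$ is at most $\frac12Q^2e^{1/Q}$. This proves eq. (1.5). The dimensionless ratio $\alpha^2/T$ does diverge as $T\to0$, but $\langle\mathcal O\rangle$ tends to a finite, non-zero limit.

The sum rule says that

$$d\mu=\frac4\pi\,\frac{\omega\bar\rho\,d\omega}{\omega^2+x_H^2}$$

is a probability measure on $\omega>0$. To locate its weight for $Q\ge\frac12$, insert $\mathbf v=e^{\nu s}\mathbf V$ into eq. (4.9). The integrand is

$$\partial_s\big(e^{2\nu s}\,\mathbf V\cdot\boldsymbol\Pi\big)+(2\nu^2-x_H^2)\,e^{2\nu s}|\mathbf V|^2,$$

and $|\mathbf V|^2\le Q^2/4$ by eqs. (3.8) and (3.9). Hence $D(i\nu)\le2+Q^2\nu/\alpha^2$. We combine this and eq. (4.10) with

$$\frac2{D(i\nu)}=\int\frac{\omega^2+x_H^2}{\omega^2+\nu^2}\,d\mu,$$

and obtain

$$\mu(\omega<\nu)\le\frac{4Q^2\nu}{3\alpha^2}\quad(\nu\ge2x_H),\qquad\quad\mu(\omega>\nu)\le\frac4{\ln(\nu/2x_K)}\quad(\nu>2x_K).\tag{4.15}$$

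As $T\to0$, $\alpha^2$ tends to a positive multiple of $T_K$. The weight therefore neither collapses to $\omega=0$ nor escapes to infinity. It remains at $\omega\sim T_K$, outside any fixed window in $\omega/T$.

## 5 Screened Phase: The Kondo Pole

We now set $x_H=2\pi T=1$ and write $\omega=-i\gamma$. In sections 5.1 and 5.2 we assume eq. (3.10), take $0\le\gamma<1$, and work with real solutions.

### 5.1 A Quasi-Normal Mode Below $2\pi T$

In-going solutions now grow towards the horizon, so the quadratic form in eq. (4.9) diverges. For $\gamma<1$ a single subtraction suffices. With $\boldsymbol\pi\equiv\partial_s\mathbf v+\mathsf A\mathbf v$, define

$$\begin{aligned}I_\gamma[\mathbf v]&=\lim_{s_-\to-\infty}\left\{\int_{s_-}^0ds\,\big[|\boldsymbol\pi|^2+2f\phi^2w^2+\gamma^2|\mathbf v|^2\big]-\gamma|\mathbf v(s_-)|^2\right\}\\&=\int_{-\infty}^0ds\,\big[|\boldsymbol\pi+\gamma\mathbf v|^2+2f\phi^2w^2+2\gamma(ku^2-kw^2+2auw)\big].\end{aligned}\tag{5.1}$$

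A *trial function* is a continuous, piecewise smooth $\mathbf v$ that vanishes near the boundary and obeys $\mathbf v=O(e^{-\gamma s})$ and $(\partial_s+\gamma)\mathbf v=O(e^s)$ at the horizon.

First we show that $I_\gamma$ takes negative values when $\gamma$ is close to $1$. Take $\mathbf v=e^{-\gamma s}\theta(x)\,\mathbf c$, with $\mathbf c$ constant and $\theta$ a fixed smooth cutoff equal to $1$ near the horizon. There $f\simeq2\xi$, $k\simeq M^2\xi$, $a\simeq E(1)\xi$ and $\xi\simeq2e^{2s}$, so

$$I_\gamma=\frac2{1-\gamma}\,\mathbf c\cdot\mathsf R(1)\,\mathbf c+O(1)\qquad\text{as }\gamma\to1^-.\tag{5.2}$$

By eq. (3.10), $\mathsf R(1)$ has a negative eigenvalue. We can thus fix $\gamma_1<1$ and a trial function with $I_{\gamma_1}<0$.

Next we relate the sign of $I_\gamma$ to QNMs. Choose $s_0$ so close to the horizon that, for all $\gamma\in[0,\gamma_1]$ and $s\le s_0$, an in-going solution is determined by $\mathbf v(s)$. This is possible by eq. (4.4). In-going solutions then obey $\boldsymbol\pi=\mathsf Y_{\rm in}(s)\mathbf v$ for $s\le s_0$.

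Normalizable solutions obey $\boldsymbol\pi=\mathsf Y_{\rm n}(s)\mathbf v$ at every $s$. Indeed, if such a solution has $\mathbf v(s)=0$, integrating eq. (4.3) from $s$ to the boundary shows that it vanishes identically.

Both matrices are symmetric, because the Wronskian vanishes within each family. By eq. (4.2), both solve

$$\partial_s\mathsf Y=-\mathsf Y^2+\mathsf Y\mathsf A+\mathsf A^T\mathsf Y+\operatorname{diag}(0,2f\phi^2)+\gamma^2.$$

The integrand in the first line of eq. (5.1) therefore equals $|\boldsymbol\pi-\mathsf Y\mathbf v|^2+\partial_s(\mathbf v\cdot\mathsf Y\mathbf v)$, which is the classical Picone identity. Use $\mathsf Y=\mathsf Y_{\rm in}$ for $s<s_0$ and $\mathsf Y=\mathsf Y_{\rm n}$ for $s>s_0$. Since $\mathsf Y_{\rm in}=-\gamma+O(\xi)$, the horizon term cancels the subtraction, and every trial function obeys

$$I_\gamma[\mathbf v]=\mathbf v(s_0)\cdot\mathsf J(\gamma)\,\mathbf v(s_0)+\int ds\,|\boldsymbol\pi-\mathsf Y\mathbf v|^2,\qquad\mathsf J\equiv\mathsf Y_{\rm in}(s_0)-\mathsf Y_{\rm n}(s_0).\tag{5.3}$$

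The symmetric matrix $\mathsf J(\gamma)$ is continuous on $[0,\gamma_1]$, and is singular precisely when a QNM exists. At $\gamma=0$, eq. (4.3) gives $\mathsf Y_{\rm in}\ge0\ge\mathsf Y_{\rm n}$. There is no static QNM, so $\mathsf J(0)$ is positive definite. By eq. (5.3), $\mathsf J(\gamma_1)$ has a negative eigenvalue. Hence $\det\mathsf J$ has a first zero, and there is a QNM at

$$\gamma=\gamma_*\in(0,1).\tag{5.4}$$

For $\gamma\le\gamma_*$ we have $\mathsf J\ge0$. A trial function with $I_\gamma=0$ would solve the first-order equation $\boldsymbol\pi=\mathsf Y\mathbf v$ while vanishing near the boundary, and so would vanish everywhere. Thus

$$I_\gamma[\mathbf v]>0\qquad\text{for all non-zero trial functions and }0\le\gamma\le\gamma_*.\tag{5.5}$$

### 5.2 The Mode Is a Pole of the Green's Function

In a coupled system a QNM need not appear in a given correlator. By eq. (4.6), we must exclude $\eta_\infty=0$. Throughout this subsection $\gamma=\gamma_*$.

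Decompose a solution along and across the exact solution (4.12),

$$\mathbf v=g\,\mathbf V+h\,\mathbf V^\perp,\qquad\mathbf V^\perp=\frac\phi{\sqrt f}(-a,k),$$

and define $P=\mathbf V\cdot\boldsymbol\pi-\mathbf v\cdot\boldsymbol\Pi$. Eqs. (4.2) and (3.7) give

$$\partial_sP=-(1-\gamma^2)|\mathbf V|^2g,\qquad\partial_sg=\frac P{|\mathbf V|^2}+2\Omega h,\tag{5.6}$$

where

$$\Omega=\partial_s\arg(k+ia)-a=\frac{fZ}{k^2+a^2},\qquad Z\equiv kE-M^2a.\tag{5.7}$$

We need two facts. The first is that $\Omega<0$ everywhere outside the horizon. From eq. (3.7),

$$\partial_sZ=2a\phi^2k-E(k^2+a^2).$$

At the horizon $Z=0$, and nearby $\partial_sZ\simeq\xi^2E\det\mathsf R<0$. At any later zero of $Z$ we would have $k=M^2a/E$, and hence $\partial_sZ=(a^2/E)\det\mathsf R<0$. So $Z$ cannot return to zero from below.

The second is that $h$ and $P$ have no common zero, for any non-zero in-going solution. Suppose both vanish at $s_1$. Let $\tilde{\mathbf v}=\mathbf v-g(s_1)\mathbf V$ for $s<s_1$, and $\tilde{\mathbf v}=0$ for $s>s_1$. This is a non-zero trial function. Integrating by parts, and using eq. (5.6) with $P\to0$ at the horizon,

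$$\begin{aligned}I_\gamma[\tilde{\mathbf v}]&=(1-\gamma^2)\,g(s_1)\int_{-\infty}^{s_1}\tilde{\mathbf v}\cdot\mathbf V\,ds\\&=-g(s_1)P(s_1)-(1-\gamma^2)\,g(s_1)^2\int_{-\infty}^{s_1}|\mathbf V|^2ds\le0.\end{aligned}$$

This contradicts eq. (5.5).

Now take any basis $\mathbf v_1,\mathbf v_2$ of in-going solutions, and set $n=g_1P_2-g_2P_1$. By eq. (5.6),

$$\partial_sn=2\Omega\,(h_1P_2-h_2P_1).\tag{5.8}$$

The two facts show that the right-hand side never vanishes, so $n$ is strictly monotonic. Near the horizon,

$$g=O(e^{-(1+\gamma)s}),\qquad P=-(1+\gamma)|\mathbf V|^2g+O(e^{(3-\gamma)s}),$$

so $n=O(e^{2(1-\gamma)s})\to0$. Consequently $n$ does not tend to zero at the boundary.

Suppose that $\mathbf v_1$ is a QNM with $\eta_\infty=0$. Its Wronskian with every element of $\mathcal S$ then vanishes. The Wronskian is non-degenerate on the four-dimensional space of solutions, so $\mathcal S$ consists of all solutions with vanishing Wronskian with $\mathbf v_1$. In particular $\mathbf v_2\in\mathcal S$. On $\mathcal S$, eq. (4.5) gives

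$$g\to-2\eta_\infty,\qquad P\to\alpha^2\eta_\infty-\tfrac12p_\infty.$$

Hence $g_1,P_1\to0$ while $g_2,P_2$ stay bounded, so $n\to0$. This is a contradiction.

Every QNM at $\gamma_*$ therefore has $\eta_\infty\ne0$. Moreover, $\mathcal S$ contains only one independent in-going solution: two of them would have vanishing Wronskian, so some combination would have $\eta_\infty=p_\infty=0$. That solution thus depends analytically on $\omega$, and by eq. (4.6) $D$ has a zero at $\omega^*=-i\gamma_*$. Together with eqs. (2.8) and (5.4), this proves eq. (1.1).

### 5.3 Near the Critical Temperature

Here $Q>0$ is arbitrary. At $L=0$ the only zero mode of eq. (3.3) is a constant $y=\alpha$. Maximizing over $a$ at small $\alpha$ gives $E=Q-\alpha^2\sigma(x)+O(\alpha^4)$ and $\mathcal E=-L\alpha^2+\frac12C_4\alpha^4+\dots$, where

$$\sigma(x)=2Q\int_x^\infty\frac{\varphi(\bar x)^2}{\bar x+1}\,d\bar x,\qquad C_4(Q)=\int_1^\infty\sigma^2dx>0.\tag{5.9}$$

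A nodeless branch therefore bifurcates with $\alpha^2=L/C_4+O(L^2)$. By uniqueness it is the screened background, and eq. (4.14) gives $D(0)=2L+O(L^2)$.

The horizon values $\varphi_H$ and $\sigma_H$ are fixed by eq. (2.6). Write the unscreened fluctuation as $\Phi=\varphi\zeta$, with $\zeta=1+O(\omega)$. To first order in $\omega$ we have $(f\varphi^2\zeta')'=\omega\sigma'$. The flux $f\varphi^2\zeta'$ equals $-i\omega\varphi_H^2$ at the horizon and $D_{\rm un}(\omega)-D_{\rm un}(0)$ at the boundary. Hence

$$\psi'(\tfrac12+iQ)=\varphi_H^2-i\sigma_H,\qquad\varphi_H^2=\frac{\pi^2}{2\cosh^2\pi Q}.\tag{5.10}$$

In the variables $(\eta,p/\alpha^2,\varepsilon/\alpha^2,b)$, eq. (4.1) is regular as $\alpha\to0$. At $\alpha=\omega=0$, the only in-going solution in $\mathcal S$ is, up to normalization, $\eta=1$, $p/\alpha^2=b=0$, $\varepsilon/\alpha^2=-2\sigma$. It has $\eta_\infty\ne0$, so $D$ is smooth in $(L,\omega)$ near the origin.

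The symmetry $D(-\bar\omega)=\overline{D(\omega)}$ makes $\partial_\omega D(0)$ imaginary. Eq. (4.8) then determines it, with $|\mathbf v_H|^2/\alpha^2\to\varphi_H^2+\sigma_H^2/\varphi_H^2$:

$$D(\omega)=2L-i\omega\,\frac{|\psi'(\frac12+iQ)|^2}{\varphi_H^2}+O(L^2,L\omega,\omega^2).\tag{5.11}$$

There is exactly one zero near the origin, and by the same symmetry it is purely imaginary. Its position is eq. (1.2). Restoring units and expressing $L$ through the condensate,

$$\omega^*=-i\,\frac{\pi^2\,C_4(Q)}{\cosh^2(\pi Q)\,|\psi'(\frac12+iQ)|^2}\,\frac{\kappa^2|\langle\mathcal O\rangle|^2}{N^2}+O(|\langle\mathcal O\rangle|^4).\tag{5.12}$$

This is the relation $\omega^*\propto-i\langle\mathcal O\rangle^2$ of ref. [3], for every $Q\ne0$ and with an explicit coefficient.

As a check, $\psi'(\frac12+\frac i2)\approx0.784-2.352\,i$, so the coefficient in eq. (1.2) is $0.255$ at $Q=\frac12$. Ref. [3] reports the fit $i\omega^*\approx17.6\,\alpha^2$, and a fit to the condensate which we read as $\alpha\approx0.30\,(T_c-T)^{1/2}$. Together these give $17.6\times0.30^2/(2\pi)\approx0.25$, in agreement.

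### 5.4 Low Temperature

Now let $0<Q\le\frac12$. As $T\to0$ at fixed $x/x_H$, the condensate screens the electric field completely. The amplitude fluctuation then obeys the neutral equation $\partial_s^2u=(\gamma^2+M^2f)u$. With $\Delta=\frac12+Q$, so that $M^2=\Delta(\Delta-1)$, its in-going solution is

$$u_\gamma=e^{-\gamma s}\Big(\frac{x+1}2\Big)^{-\Delta}{}_2F_1\Big(\Delta-\gamma,\Delta;1-\gamma;\frac{x-1}{x+1}\Big),\tag{5.13}$$

and at large $x$

$$u_\gamma\simeq\frac{\Gamma(1-\gamma)\Gamma(2\Delta-1)}{\Gamma(\Delta)\Gamma(\Delta-\gamma)}\Big(\frac x2\Big)^{\Delta-1}.\tag{5.14}$$

For $\gamma<\Delta$ the hypergeometric series has positive coefficients, so $u_\gamma>0$. For $\Delta<\gamma<1$, eq. (5.14) shows that $u_\gamma$ changes sign. In appendix A we combine these facts with estimates uniform in $T$ to prove $\gamma_*\to\Delta$, which is eq. (1.3).

## 6 Discussion and Outlook

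At the commonly studied charge $|Q|=\frac12$ all of our results apply. Near $T_c$ the decay rate of the Kondo pole is proportional to $\langle\mathcal O\rangle^2$. At low temperature two scales separate. The rate stays below $2\pi T$ and approaches that value, while the condensate saturates and the spectral weight sits at frequencies of order $T_K$. The bulk scalar remains bounded throughout, with the quadratic potential alone.

Three questions remain open. First, for $\frac12<|Q|<1/\sqrt2$ our proof of eq. (1.1) applies only where eq. (3.10) holds. It holds near $T_c$, where $\phi$ is small, but we have not established it at all temperatures. Second, we have not excluded poles off the imaginary axis that decay more slowly than $\omega^*$ away from $T_c$. The numerics of refs. [3,5] show none at $|Q|=\frac12$. Third, we have not determined the limit of $\omega^*/T$ as $T\to0$ for $|Q|>\frac12$.

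The argument of section 5.1 used only static stability, a self-adjoint radial problem, and a negative eigenvalue of one horizon matrix. It may therefore give bounds on relaxation rates in other holographic phases whose backgrounds are known only numerically.

## A The Low-Temperature Limit of the Pole

We take $0<Q\le\frac12$, so that $k\le0$. We keep $x_H=1$, so $T\to0$ means $x_K\to\infty$. Below, $c$ and $C$ denote positive constants that depend only on $Q$, for $T\le T_c/2$.

### A.1 Estimates on the Background

By section 4.4, $\alpha^2\ge c\,x_K$. Eq. (3.7) gives

$$\partial_r^2(e^{r/2}\phi)=e^{r/2}\Big[(Q^2-\hat a^2)\phi-\Big(\frac x{\sqrt f}-1\Big)\dot\phi\Big]\ge0.$$

A convex function lies above its asymptote, so

$$\phi\ge\alpha\,e^{-r/2}(r-\ln x_K).\tag{A.1}$$

Since $Q-E$ is decreasing, eq. (3.6) gives $(Q-E)^2\xi\le Cx_K$. We can therefore choose $x_1$, a large fixed multiple of $x_K$, such that $E\ge Q/2$ for $x\ge x_1/2$. Then $cx_K\le a\le Cx_K$ on $[\frac34x_1,2x_1]$. The inequality $\int_{3x_1/4}^{x_1}E'dx<Q$ bounds $\phi(x_1)$ from above. Together with eq. (A.1) and the monotonicity of $\phi$, this gives

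$$\phi^2\ge c\ \ \text{for }x\le2x_1,\qquad\phi^2\le C\ \ \text{for }x\ge x_1,\qquad\int_{x_1}^\infty\frac{dx}{f\phi^2}\le\frac C{x_K}.\tag{A.2}$$

For $x\le x_1$ we have $Q-E\ge\int_{x_1}^{2x_1}E'dx\ge c$. Hence $Q^2-\hat a^2\ge\delta^2$ there, for a fixed $\delta\in(0,\frac12)$. By eq. (3.7), $\dot\ell>0$ whenever $\ell=-\frac12+\delta$, so $\ell>-\frac12+\delta$ in this region. Thus

$$\phi(x)^2\ge c\,\phi(X)^2\,(x/X)^{2\delta-1}\qquad\text{for }X\le x\le x_1.$$

Combining this with eq. (A.2),

$$\frac1{x_K}+\int_X^\infty\frac{dx}{f\phi^2}\le\frac C{X\phi(X)^2}\qquad\text{for }2\le X\le x_1.\tag{A.3}$$

Finally, since $a/\xi$ is increasing,

$$Q>\int_X^{x_1}E'dx\ge c\,\frac{a(X)}{X-1}\,\ln\frac{x_1+1}{X+1}.\tag{A.4}$$

So $a/\xi\to0$ uniformly on any fixed interval $[1,X]$ as $T\to0$. On that interval $\phi/\phi(1)$ and its derivative converge to the function $u_0$ of eq. (5.13) and its derivative.

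### A.2 Upper Bound

For $Q=\frac12$ we already have $\gamma_*<1=\Delta$. For $Q<\frac12$, fix $\gamma\in(\Delta,1)$. On trial functions $(u,0)$, the stationarity condition of $I_\gamma$ is

$$\partial_s^2u=(\gamma^2+M^2f+3a^2)u.$$

By eq. (A.4), its in-going solution converges to $u_\gamma$ on fixed intervals, and so has a zero at low $T$. Cutting it off at that zero gives a non-zero trial function with $I_\gamma=0$. Eq. (5.5) then forces $\gamma_*<\gamma$. Hence $\limsup\gamma_*\le\Delta$.

### A.3 Lower Bound

Suppose that $\gamma=\gamma_*\le\gamma_0<\Delta$ along a sequence $T\to0$. Both lines of eq. (5.1) make sense for the QNM, and eq. (4.3) gives $I_\gamma=0$.

In the second line of eq. (5.1), use $-kw^2\ge0$ and $f\phi^2w^2+4\gamma auw\ge-4\hat a^2\eta^2$. Then return the terms in $u$ to the form of the first line. Splitting the integral at a fixed $X\ge2$ and dropping further positive terms, we obtain

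$$0\ge I^<+\Sigma-4\int_{x>X}\hat a^2\eta^2ds,\tag{A.5}$$

where

$$I^<=\int_{x<X}\big[\pi_1^2+\gamma^2u^2-4\hat a^2\eta^2\big]ds,\qquad\Sigma=\int_{x>X}\big[\pi_1^2+(\pi_2+\gamma w)^2+f\phi^2w^2\big]ds.$$

In $I^<$ the horizon subtraction $-\gamma u^2$ is understood.

We first show that $\Sigma$ controls $\eta$. Multiply the identity

$$2a\phi\,\eta=\partial_sw+(k+\gamma)w-(\pi_2+\gamma w)$$

by a fixed non-negative bump function of $x/x_1$ supported in $[1,2]$, and integrate over $s$, moving $\partial_s$ onto the bump. The support has $s$-length of order $1/x_K$. On it, $a\phi$ and $\sqrt f\phi$ are of order $x_K$, while $|k+\gamma|$ and the $s$-derivative of the bump are at most $Cx_K$. By the Cauchy–Schwarz inequality, a weighted average of $\eta$ over $[x_1,2x_1]$ has square at most $C\Sigma/x_K$.

Since $\pi_1=\phi\,\partial_s\eta$, the squared difference between any two values of $\eta$ in $x\ge X$ is at most $\Sigma\int_X^\infty dx/(f\phi^2)$. Eq. (A.3) therefore gives

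$$\sup_{x\ge X}\eta^2\le\frac{C\,\Sigma}{X\phi(X)^2}.\tag{A.6}$$

In particular $Xu(X)^2\le C\Sigma$. The last term of eq. (A.5) is at most $C\Sigma/X^2$ in magnitude, which is at most $\Sigma/2$ for large $X$.

To bound $I^<$, let $\tilde u$ be the in-going solution of

$$\partial_s^2\tilde u=\big(\gamma^2+M^2f-a^2-4\hat a^2/\phi^2\big)\tilde u.$$

By eqs. (A.2) and (A.4), the last two terms divided by $f$ tend to zero uniformly on $[1,X]$. So $e^{\gamma s}\tilde u$ and its derivative converge there to $e^{\gamma s}u_\gamma>0$ and its derivative, uniformly in $\gamma\in[0,\gamma_0]$. The Picone identity then gives

$$I^<\ge u(X)^2\,\partial_s\ln\frac{\tilde u}\phi\bigg|_X,\qquad\partial_s\ln\frac{\tilde u}\phi\bigg|_X\to\partial_s\ln\frac{u_\gamma}{u_0}\bigg|_X\quad\text{as }T\to0.\tag{A.7}$$

By eq. (5.14), $u_\gamma$ and $u_0$ have the same leading power at large $x$. The limit in eq. (A.7) is therefore $o(X)$ as $X\to\infty$, uniformly in $\gamma\in[0,\gamma_0]$. Choosing first $X$ large and then $T$ small, we get $I^<\ge-\Sigma/4$.

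Eq. (A.5) now gives $0\ge\Sigma/4$. Hence $w=0$ for $x>X$, and by eq. (A.6) also $\eta=0$ there. The QNM vanishes identically, which is a contradiction. Thus $\liminf\gamma_*\ge\Delta$, completing the proof of eq. (1.3).
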